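\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[totalheight=22 true cm, totalwidth=15 true cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\G{{\mathbb G}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sG{{\mathscr G}}
\def\sI{{\mathscr I}}
\def\bLoc{\mathbf{Loc}}
\def\bBorn{\mathbf{Born}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ol{\overline}
\DeclareMathOperator{\Int}{Int}

\title[A boundary criterion for Theorems A and B]{A boundary criterion for Theorems A and B on dagger quasi-Stein spaces}
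\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the dagger quasi-Stein spaces over a non-Archimedean field that satisfy Theorems A and B. The two theorems are equivalent, and they hold exactly when the Berkovich space of the normalization is locally compact and all the faces of its boundary are relatively compact. Nothing is assumed about dimension, singularities or embeddings. The proof combines the study of the derived projective limit with a Harnack inequality for normal analytic spaces. We also disprove Bambozzi's embedding conjecture for quasi-Stein spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a rigid quasi-Stein space every coherent sheaf is generated by its global sections (Theorem A) and has no higher cohomology (Theorem B). This is a theorem of Kiehl \cite{Kie}. The definition of quasi-Stein space carries over to the dagger spaces of Grosse-Kl\"onne \cite{GK}, and there the two theorems remain true for affinoid spaces and for quasi-Stein spaces without boundary, which are called Stein. The general case was left open.

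Bambozzi \cite[Theorem 4.21, Corollary 4.22]{Bam} stated both theorems for the closed subspaces of finite products of open polydisks, affine lines and dagger closed polydisks. That statement is not correct: Bambozzi and Lazda \cite{BL} have shown that $H^1(X,\cO_X)\neq0$ when $X$ is the product of an open and a closed disk. What they retain is a conditional result, namely that Theorems A and B hold if $\cO_X$ is acyclic in the derived category of bornological spaces. They verify this hypothesis for half-open annuli. So the problem is to find out which spaces satisfy the two theorems.

In this work we solve that problem. A Berkovich space that is locally affinoid is stratified in the same way as a manifold with corners, and we call the connected components of the strata its \emph{faces}. Our main result, Theorem \ref{thm:main}, says that \emph{for every dagger quasi-Stein space, Theorem A and Theorem B are each equivalent to the following condition: the normalization is locally compact and every face of its boundary is relatively compact.} When the condition holds, Theorem B is true in the strict locally convex and bornological form considered in \cite{Bam}. When it fails on a connected normal space, $H^1(X,\cO_X)$ contains a class that no non-zero function annihilates. It follows that both theorems hold for all quasi-Stein curves, and we obtain the exact range of validity of the statement of \cite{Bam}. In the example of \cite{BL} the whole boundary is a single non-compact face.

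Several ideas come from elsewhere. The reduction to a projective limit of LB spaces is that of \cite{Bam}. The vanishing criterion for such limits is, over the complex numbers, due to Frerick and Wengenroth \cite{FW}, \cite[\S3.2]{Wen}. Our Harnack inequality is an analogue of Izumi's theorem \cite{Izu}, and like the algebraic proof in \cite{HS} it rests on a connectedness theorem. Playing a decomposition property against an interpolation inequality is familiar from Vogt's work on Fr\'echet spaces \cite{Vog}. Compactness of faces also appears in the study of holomorphic functions on locally closed convex subsets of $\mathbb C^N$ \cite{BMM}.

Section \ref{sec:notation} fixes the notation and lists the standard facts that we use. Section \ref{sec:lim} turns Theorem B into a decomposition property of functions. Section \ref{sec:boundary} proves the Harnack inequality and introduces the faces. In section \ref{sec:AB} we prove the sufficiency and then the necessity of the condition, and we end with the main theorem and its corollaries. The concluding section gives examples, among them a counterexample to Conjecture 5.1 of \cite{Bam} in both its rigid and its dagger form.

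\section{Notation and terminology}\label{sec:notation}

The following conventions hold throughout.
\begin{itemize}
\item $k$ is any field that is complete for a non-trivial non-Archimedean absolute value. Its valuation ring is $k^\circ$, its residue field is $\wt k$, and $\varpi\in k$ satisfies $0<|\varpi|<1$.
\item Dagger spaces are those of \cite{GK}. Thus all affinoid spaces and domains are strict, and all radii lie in $\sqrt{|k^\times|}$. Points are Berkovich points.
\item $T_k^s(r)$ is the Tate algebra of radius $r$ in $s$ variables, and $W_k^s=\bigcup_{r>1}T_k^s(r)$.
\item $\B^d$ is the closed unit polydisk and $\eta$ is its Gauss point.
\item $\|f\|_S$ is the supremum of $|f|$ on $S$.
\item $\bLoc_k$ and $\bBorn_k$ are the categories of locally convex spaces and of bornological spaces of convex type. A surjection is a strict epimorphism in $\bLoc_k$ if it is open, and in $\bBorn_k$ if bounded sets lift to bounded sets.
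\end{itemize}

\paragraph{\textbf{Functional analysis}}
An \emph{LB space} is the union of an increasing sequence of Banach spaces, its \emph{steps}, with continuous inclusions. It carries the locally convex inductive limit topology. A subset is called \emph{bounded} if it is bounded in some step. By a \emph{Banach disk} we mean a bounded $k^\circ$-submodule $B$ that contains $\sum_{i\ge0}\varpi^ib_i$ for every sequence $(b_i)$ in $B$. Closed balls of steps are Banach disks. If $B,B'$ are Banach disks and $\pi$ is a bounded linear map, then $B+B'$, $\pi B$ and $B\cap\pi^{-1}B'$ are Banach disks, whenever they are defined. For a bounded set $M$ and a Banach disk $B$, iteration gives
\begin{equation}\label{eq:iterate}
M\subset B+\varpi M\quad\Longrightarrow\quad M\subset B.
\end{equation}

\paragraph{\textbf{Dagger spaces}}
A dagger algebra $A=W_k^s/I$ is Noetherian and finite over $W_k^{\dim A}$, and its normalization is finite. It is reduced, normal or a domain if and only if its completion $\wh A$ is \cite[1.4, 1.7, 1.14]{GK}. It is an LB space whose steps are the images of the $T_k^s(r)$; these steps are Banach algebras. Finite $A$-modules are LB spaces in the same way, and the bounded sets do not depend on the presentation. On an affinoid dagger space Tate's acyclicity theorem holds, and coherent sheaves come from finite modules and are acyclic \cite[2.6, 2.16, 3.1]{GK}.

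\begin{defn}
A dagger space $X$ is \emph{quasi-Stein} if it has an admissible affinoid covering $U_0\subset U_1\subset\cdots$ with each $U_n$ a Weierstrass domain of $U_{n+1}$. It \emph{satisfies Theorem A} if every coherent sheaf is generated by its global sections. It \emph{satisfies Theorem B} if $H^i(X,\sF)=0$ for all coherent $\sF$ and all $i>0$.
\end{defn}

From now on $X$ is such a space and $A_n=\cO_X(U_n)$. We identify $U_n$ with the compact space $\cM(\wh A_n)$ and give $X=\bigcup U_n$ the inductive limit topology. Every compact subset lies in some $U_n$. Hence $X$ is locally compact if and only if
\begin{equation}\label{eq:lc}
\forall n\ \exists m\ge n\ \forall l\ge m:\quad U_m\text{ is a neighborhood of }U_n\text{ in }U_l.
\end{equation}
Indeed, if $m$ works for $n$ and $m'$ works for $m$, then the interior of $U_m$ in $U_{m'}$ is open in every $U_l$ with $l\ge m'$. When $X$ is locally compact we always pass to a subsequence for which $U_{n+1}$ is a neighborhood of $U_n$ in $X$.

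The normalizations of the reduced spaces underlying the $U_n$ glue to a finite surjection $\nu:X^\nu\to X$, and $X^\nu$ is quasi-Stein. Each connected component of $X^\nu$ has pure finite dimension. It is quasi-Stein for an exhaustion by \emph{connected} affinoids, obtained by taking the components that contain a fixed point.

\paragraph{\textbf{Reductions}}
For an affinoid space $U$, let $\rho_U:U\to\wt U$ be the reduction map. We use the following facts from \cite[\S\S2.4, 2.5]{Ber}. The scheme $\wt U$ is affine of finite type over $\wt k$, and has pure dimension $D$ if $U$ does. The map $\rho_U$ is surjective and the preimage of a closed set is open. Each generic point has exactly one preimage, and these preimages are the Shilov points. For a morphism of affinoids $V\to U$, a point $x$ lies in $\Int(V/U)$ if and only if the image of $\cO(\wt V)$ in $\wt{\cH(x)}$ is integral over the image of $\cO(\wt U)$. If $V$ is an affinoid domain of $U$, then $\Int(V/U)$ is its topological interior. The set $\Int(U)=\Int(U/k)$ is the preimage of the set of closed points.

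A point $x$ of a space of pure dimension $D$ is \emph{divisorial} if $\wt{\cH(x)}$ has transcendence degree $D$ over $\wt k$. Shilov points of affinoid domains are divisorial, so divisorial points are dense. A non-zero function on an integral affinoid does not vanish at a divisorial point $x$. By Abhyankar's inequality $|\cH(x)^\times|/|k^\times|$ is torsion. So on any affinoid containing $x$, the residue classes of the functions $f$ with $|f(x)|=1$ generate a subfield of $\wt{\cH(x)}$ of transcendence degree $D$.

\section{Derived functors of the projective limit functor}\label{sec:lim}

Let $\{E_n\}_{n\in\N}$ be a projective system of LB spaces with bounded transition maps. We write $\pi$ for all of these maps and their compositions. Put
\[ \Delta:\prod_nE_n\to\prod_nE_n,\qquad \Delta(x)_n=x_n-\pi x_{n+1}. \]
If $\sF$ is coherent on $X$, we write $\Delta_\sF$ for the map attached to $\{\sF(U_n)\}$. Since $\sF$ is acyclic on each $U_n$, we have $H^1(X,\sF)=\operatorname{coker}\Delta_\sF$ and $H^i(X,\sF)=0$ for $i\ge2$. In particular $H^1(X,-)$ is right exact on coherent sheaves.

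The next theorem is the non-Archimedean form of the criterion of \cite{FW}, \cite[\S3.2]{Wen}. We include a proof because it is essential for us that the step $G$ may depend on $l$.

\begin{thm}\label{thm:lim}
Suppose that $\{E_n\}$ has the following approximation property.
\begin{itemize}
\item[(R)] For $l\ge n$ and $B\subset E_n$ bounded, there is a Banach disk $B'\subset E_n$ such that each scalar multiple of $B$ lies in $\pi K+B'$ for some bounded $K\subset E_l$.
\end{itemize}
Then the following are equivalent.
\begin{enumerate}
\item $\Delta$ is surjective.
\item $\Delta$ is a strict epimorphism in $\bLoc_k$ and in $\bBorn_k$.
\item[(P)] For every $n$ there is $m\ge n$ such that for every $l\ge m$ there is a step $G$ of $E_n$ with $\pi E_m\subset\pi E_l+G$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1), and (1) implies (P) by \cite[Proposition 3]{BL}. Assume (P). Passing to a subsequence changes the complex defined by $\Delta$ by a homotopy equivalence, given by finite sums of transition maps, and this does not affect (2). So we may take $m=n+1$.

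\emph{Step 1.} Call a Banach disk $C\subset E_n$ \emph{sufficient} if for every bounded $M\subset E_{n+1}$ there is a Banach disk $K\subset E_{n+2}$ with $\pi M\subset\pi K+C$. Non-zero multiples of a sufficient disk are sufficient. We show that each $E_n$ has a sufficient disk $B_n$.

Let $B$ be the unit ball of the step given by (P) for $l=n+2$. Let $M$ be a ball in a step $H$ of $E_{n+1}$, and let $(K_i)$ be an increasing sequence of Banach disks, cofinal among the bounded sets of $E_{n+2}$. The subgroups $\{h\in H:\pi h\in\pi K_i+\varpi^{-i}B\}$ cover $H$. By Baire's theorem and rescaling, the closure of one of them contains $M$. Thus $\pi M\subset\pi K_i+\varpi^{-i}B+\varpi\pi M$, and \eqref{eq:iterate} removes the last term. Hence the disk $B_n=B'$ given by (R) is sufficient.

\emph{Step 2.} We construct sufficient disks $C_n\subset E_n$ with $\pi C_{n+1}\subset\varpi C_n$. Let $C_0=B_0$. Given $C_n$, choose a Banach disk $K\subset E_{n+2}$ with $\pi B_{n+1}\subset\pi K+\varpi C_n$ in $E_n$, and put
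\[ C_{n+1}=(B_{n+1}+\pi K)\cap\pi^{-1}(\varpi C_n)\subset E_{n+1}. \]
Then $B_{n+1}\subset\pi K+C_{n+1}$. Choose a Banach disk $K'\subset E_{n+3}$ with $\pi K\subset\pi K'+\varpi B_{n+1}$ in $E_{n+1}$. By \eqref{eq:iterate} we get $B_{n+1}\subset\pi K'+C_{n+1}$, so $C_{n+1}$ is sufficient.

\emph{Step 3.} Let $y\in\prod E_n$. Put $v_1=0$, and choose inductively $v_{n+2}\in E_{n+2}$ and $c_n\in C_n$ with $\pi(y_{n+1}+v_{n+1})=\pi v_{n+2}+c_n$ in $E_n$. The series in
\[ x_n=y_n-\pi v_{n+1}+\sum_{j\ge n}\pi c_j \]
converges, since $\pi c_j\in\varpi^{j-n}C_n$, and $\Delta(x)=y$. If $y$ ranges in a bounded set, then the $v_n$ can be chosen in bounded sets. So $\Delta$ is a strict epimorphism in $\bBorn_k$.

Finally let $O=\prod_{n\le n_0}O_n\times\prod_{n>n_0}E_n$, where the $O_n$ are open $k^\circ$-submodules. Choose $N\ge n_0$ with $\varpi^{N-n}C_n\subset O_n$ for $n\le n_0$. If $y_j=0$ for $j\le N$, we can take $v_j=0$ for $j\le N+1$ and $c_j=0$ for $j<N$, and then $x\in O$. If $y_j=0$ for $j>N$, then $x_n=\sum_{j=n}^N\pi y_j$ is a preimage that depends continuously on $y$. Hence $\Delta(O)$ is a neighborhood of zero.
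\end{proof}

The following should be compared with \cite[Theorem 7]{BL}.

\begin{cor}\label{cor:P}
The system $\{A_n\}$ satisfies {\rm(P)} if and only if $H^1(X,\cO_X)=0$. In that case $\Delta_\sF$ is a strict epimorphism in $\bLoc_k$ and in $\bBorn_k$ for every coherent sheaf $\sF$.
\end{cor}

\begin{proof}
Let $l\ge n$ and let $e_1,\dots,e_q$ generate $\sF(U_l)$. They generate $\sF(U_m)$ for all $m\le l$. Present $A_n$ as a quotient of $W_k^s$ in such a way that the variables come from $A_l$. A bounded subset of $\sF(U_n)$ lies in the image of a ball of some $T_k^s(r)^q$. Truncation of power series proves (R), with $B'$ the image of the unit ball of $T_k^s(r')^q$ for $1<r'<r$. Moreover $\pi A_m\subset\pi A_l+G$ implies $\pi\sF(U_m)\subset\pi\sF(U_l)+\sum Ge_i$, and the last sum lies in a step. So (P) passes from $\cO_X$ to $\sF$, and Theorem \ref{thm:lim} applies.
\end{proof}

\section{The boundary of a normal space}\label{sec:boundary}

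Overconvergence plays no role in this section, and the affinoids are ordinary ones.

\subsection{Fibres over Gauss points}

We rely on two known theorems. The first is due to Ducros \cite[Theorem 6.3.7]{Duc}. If $Y\to Z$ is a morphism of good analytic spaces, $Z$ is reduced and $z\in Z$ is an Abhyankar point, then $\operatorname{Spec}\cO_{Y_z,y}\to\operatorname{Spec}\cO_{Y,y}$ is a regular morphism for all $y\in Y_z$. In particular $Y_z$ is normal if $Y$ is. The second is due to Bosch \cite[Satz 6.1]{Bos}; see \cite[\S2]{Poi2} for the version without the hypothesis of distinguishedness. If $U$ is an equidimensional affinoid, then the preimage under $\rho_U$ of a closed point of $\wt U$ is connected.

\begin{lemma}\label{lem:fibre}
Let $U$ be a normal affinoid of pure dimension $D$ and let $t:U\to\B^d$ be a morphism. The $\cH(\eta)$-affinoid $U_\eta=t^{-1}(\eta)$ is normal, and it is empty or of pure dimension $D-d$. Its reduction is the generic fibre of $\wt U\to\A^d_{\wt k}$. Its Shilov (resp.\ divisorial) points are the Shilov (resp.\ divisorial) points of $U$ that it contains.
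\end{lemma}

\begin{proof}
Normality is Ducros's theorem. The space $U_\eta$ is the filtered intersection of the domains $U_p=\{|p(t)|=1\}$, where $p$ is a polynomial of Gauss norm $1$. The reduction of $U_p$ is the open set $\{\wt p(\wt t)\ne0\}$ of $\wt U$ \cite[7.2.6/3]{BGR}. So for $p$ sufficiently divisible all Shilov points of $U_p$ lie in $U_\eta$, and $\cO(U_p)\to\cO(U_\eta)$ preserves the supremum seminorm. The images of these maps have dense union. Therefore $\cO(\wt{U_\eta})=\varinjlim\cO(\wt{U_p})$, which is the assertion on the reduction. The assertions on dimension and Shilov points follow. The last one follows from additivity of the transcendence degree.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $U$ be as above and let $z\in\wt U$ have a closure of dimension $d$. There is $t:U\to\B^d$ such that $\rho_U^{-1}(z)$ is a connected open subset of $\Int(U_\eta/\cH(\eta))$.
\end{lemma}

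\begin{proof}
Choose $t$ so that $\wt t(z)$ is a transcendence basis of the residue field of $z$. Then $\rho_U^{-1}(z)\subset U_\eta$, and $z$ is a closed point of $\wt{U_\eta}$. Apply Bosch's theorem to $U_\eta$.
\end{proof}

\subsection{A Harnack inequality}

We first need a connectedness statement of Hartshorne type; compare \cite{Poi1}.

\begin{lemma}\label{lem:hartogs}
Let $V$ be a connected normal affinoid of dimension $D\ge2$, and let $\Sigma\subset\wt V$ be a finite set of closed points. Then $\wt V\setminus\Sigma$ is connected.
\end{lemma}

\begin{proof}
Choose a Noether normalization $R=k\langle T_1,\dots,T_D\rangle\subset\cO(V)$. Replacing $T_1$ and $T_2$ by monic polynomials in them over $k^\circ$, we may assume that $\wt T_1,\wt T_2$ vanish on $\Sigma$. Laurent expansion shows that
\[ 0\to R\to R\langle T_1^{-1}\rangle\oplus R\langle T_2^{-1}\rangle\to R\langle T_1^{-1},T_2^{-1}\rangle \]
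is exact, and its terms are flat over $R$. The normal domain $\cO(V)$ is a reflexive $R$-module, hence the kernel of a map of finite free modules. So the sequence stays exact after tensoring with $\cO(V)$. Thus functions on $V_1=\{|T_1|=1\}$ and $V_2=\{|T_2|=1\}$ that agree on $V_1\cap V_2$ come from $V$. A disconnection of $\wt V\setminus\Sigma$ gives such a pair of idempotents. They are non-trivial because $\wt T_1$ vanishes at no generic point of $\wt V$. This contradicts the connectedness of $V$.
\end{proof}

\begin{prop}\label{prop:harnack}
Let $\Omega$ be a connected normal analytic space without boundary, and let $x,y\in\Omega$ be divisorial. There is $\alpha>0$ such that $|F(y)|\le|F(x)|^\alpha$ for all $F\in\cO(\Omega)$ with $\|F\|_\Omega\le1$.
\end{prop}

\begin{proof}
Write $x\sim y$ if such inequalities hold in both directions. This is an equivalence relation. We argue by induction on $D=\dim\Omega$, over all base fields at once. The case $D=0$ is trivial.

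Every point of $\Omega$ has affinoid neighborhoods $V\subset V'$ such that $V$ is a connected Weierstrass domain of $V'$ contained in $\Omega'=\Int(V')$. Since $\Omega$ is connected and divisorial points are dense, it suffices to show that any two divisorial points $x,y$ of $V$ are equivalent.

\emph{The case $D=1$.} Let $K$ be the completed algebraic closure of $k$. The irreducible components of $V_K$ are Galois conjugate. So $x$ and $y$ lift to points of type 2 in one connected component of the normalization of $\Omega'_K$. This component is a smooth curve without boundary, and we use the standard local description of such curves \cite{BPR}, \cite{Thu}. Join the two lifts by an arc, and let $p$ be a point of the arc. It has a neighborhood in which the complement of $p$ is a disjoint union of open disks and of finitely many, say $b$, open annuli. We can arrange that near $p$ the arc lies on the skeleta of these annuli. Let $\ell>0$ be smaller than the lengths of the skeleta.

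Assume that $F$ is not zero on the curve and put $u=\log|F|\le0$. The outgoing slopes of $u$ at $p$ have sum zero, and those into the disks are $\le0$. So the slopes $\sigma_1,\dots,\sigma_b$ along the skeleta have sum $\ge0$. On each skeleton $u$ is convex and $\le0$, hence $\sigma_i\le|u(p)|/\ell$. It follows that $\sigma_i\ge-b|u(p)|/\ell$. By convexity again,
\[ (1+b)\,u(p)\le u(q)\le\tfrac12u(p) \]
for every $q$ on the skeleta at distance at most $\ell/2$ from $p$. The constants do not depend on $F$. Compactness of the arc gives $x\sim y$.

\emph{The case $D\ge2$.} For $s\in\cO(V')$ put $V_s=V\cap s^{-1}(\eta)$. The $\cH(\eta)$-analytic space $\Omega'\cap s^{-1}(\eta)$ has no boundary. By Lemma \ref{lem:fibre}, applied to $V'\cap\{|s|\le1\}$, it is normal of pure dimension $D-1$. So by induction,
\begin{equation}\label{eq:induction}
\text{divisorial points in one connected component of }V_s\text{ are equivalent.}
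\end{equation}

We show that $x$ is equivalent to a Shilov point of $V$. Choose $s$ with $s(x)=\eta$, and a Shilov point $x'$ of the component of $V_s$ through $x$. Then $x\sim x'$. As $D-1\ge1$, the point $x'$ is not in $\Int(V_s/\cH(\eta))$, so it is not in $\Int(V)$. Thus $\rho_V(x')$ is not closed. Since $\cO(V')$ is dense in $\cO(V)$, there is $s'\in\cO(V')$ with $\|s'\|_V\le1$ and $s'(x')=\eta$. By \eqref{eq:induction}, $x'$ is equivalent to a Shilov point of $V_{s'}$, and this is a Shilov point of $V$ by Lemma \ref{lem:fibre}.

It remains to compare two Shilov points of $V$. By Lemma \ref{lem:hartogs} we may assume that the corresponding irreducible components of $\wt V$ share a non-closed point $z$. Choose $s\in\cO(V')$ with $\|s\|_V\le1$ and $\wt s(z)$ transcendental over $\wt k$. By Lemma \ref{lem:fibre} both points lie in $V_s$, and their components still meet in $\wt{V_s}$. So no idempotent of $V_s$ separates them, and \eqref{eq:induction} applies.
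\end{proof}

\begin{cor}\label{cor:two}
Let $U$ be a connected normal affinoid, and let $x,y\in U$ be divisorial points with $\rho_U(x)=\rho_U(y)$. There is $0<\alpha<1$ such that
\[ |F(y)|\le|F(x)|^\alpha\,\|F\|_U^{1-\alpha}\qquad\text{for all }F\in\cO(U). \]
\end{cor}

\begin{proof}
After replacing $F\ne0$ by a scalar multiple of a power, we have $\|F\|_U=1$. By Lemmas \ref{lem:fibre} and \ref{lem:tube}, Proposition \ref{prop:harnack} applies to $\rho_U^{-1}(\rho_U(x))$ over $\cH(\eta)$.
\end{proof}

\subsection{Faces}

Let $V$ be an affinoid neighborhood of a point $x$ in an affinoid $U$. The description of $\Int(V/U)$ in section \ref{sec:notation} says that
\begin{equation}\label{eq:finite}
\ol{\{\rho_V(x)\}}\longrightarrow\ol{\{\rho_U(x)\}}\quad\text{is finite and surjective.}
\end{equation}
So the following definition does not depend on the choice of a neighborhood.

\begin{defn}\label{defn:face}
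Let $X$ be locally compact. For $x\in X$, let $\delta(x)$ be the dimension of the closure of $\rho_U(x)$, where $U$ is an affinoid neighborhood of $x$. Put $X_d=\{x:\delta(x)=d\}$. A \emph{face} of $X$ is a connected component of some $X_d$. It is a \emph{boundary face} if $d\ge1$.
\end{defn}

The boundary faces form a partition of the Berkovich boundary $\partial X=X\setminus X_0$. In the rest of this section $X$ is normal and locally compact. We write $\rho_l=\rho_{U_l}$, and for $x\in U_l$ we put $\Phi_l(x)=\rho_l^{-1}(\rho_l(x))$. These sets increase with $l$.

\begin{lemma}\label{lem:face}
The face through $x$ is $\Phi(x)=\bigcup_l\Phi_l(x)$. If $\Phi_{m+1}(x)\subset U_m$, then $\Phi(x)=\Phi_{m+1}(x)$.
\end{lemma}

\begin{proof}
The sets $\Phi(x)$ form a partition of $X$. They are connected by Lemma \ref{lem:tube}, and $\delta$ is constant on each of them. Let $x\in X_d$ be in the interior of $U_l$. The intersection of that interior with $\rho_l^{-1}(\ol{\{\rho_l(x)\}})$ is open, and it meets $X_d$ in a subset of $\Phi_l(x)$. So $\Phi_l(x)$ is a neighborhood of $x$ in $X_d$. Hence the $\Phi(x)$ are open in the strata, which proves the first claim. If $\Phi_{m+1}(x)\subset U_m$, the same remark shows that $\Phi_{m+1}(x)$ and its complement are both open in $X_d$.
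\end{proof}

\begin{prop}\label{prop:uniform}
If all boundary faces of $X$ are relatively compact, then for every $n$ there is $m$ such that all boundary faces meeting $U_n$ are contained in $U_m$.
\end{prop}

\begin{proof}
For $m>n$ choose a finite union $Q_m$ of affinoid domains of $U_{m+1}$ with
\[ U_{m+1}\setminus U_m\subset Q_m\subset U_{m+1}\setminus U_{m-1}. \]
The set $\rho_{m+1}(Q_m)$ is the union of the images of the reductions of these domains, so it is constructible by Chevalley's theorem. Let $Y_m$ be its preimage in $\wt U_n$. For $x\in U_n$, Lemma \ref{lem:face} gives
\[ \Phi(x)\not\subset U_m\ \Longrightarrow\ \rho_n(x)\in Y_m\ \Longrightarrow\ \Phi(x)\not\subset U_{m-1}. \]
Let $Y\subset\wt U_n$ be the preimage of the set of non-closed points of $\wt U_{n+1}$. It is closed for the constructible topology, and $\rho_n(x)\in Y$ if and only if $\delta(x)\ge1$.

If no $m$ works, then $Y\cap Y_{n+1}\cap\dots\cap Y_m\ne\varnothing$ for all $m$. The constructible topology is compact and $\rho_n$ is surjective. So there is $x\in U_n$ with $\rho_n(x)$ in $Y$ and in every $Y_m$. Then $\Phi(x)$ is a boundary face that lies in no $U_m$, a contradiction.
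\end{proof}

\section{Theorems A and B for quasi-Stein spaces}\label{sec:AB}

\subsection{Vanishing of the cohomology}

\begin{prop}\label{prop:suff}
Let $X$ be normal and locally compact, with relatively compact boundary faces. Then $X$ satisfies Theorem B.
\end{prop}

\begin{proof}
By Corollary \ref{cor:P} it is enough to check (P) for $\{A_n\}$. Fix $n$. By Proposition \ref{prop:uniform} there is $m>n$ such that all boundary faces meeting $U_{n+1}$ lie in $U_m$. We show that (P) holds with $m+1$. Let $l\ge m+1$. The idea is to enlarge $U_l$ near $U_n$, leaving it unchanged far from $U_m$, in such a way that it stays affinoid.

Write $A_l=W_k^s/I$, with variables $u_1,\dots,u_s$ and with generators of $I$ in $T_k^s(r_0)$. For $1<r<r_0$ these generators define a dagger affinoid $Y_r$ in the polydisk of radius $r$, and $\bigcap_rY_r=U_l$. Write $U_m=U_l\cap\{|f_i|\le1\ \forall i\}$ with finitely many polynomials $f_i\in k[u]$. By compactness there is $R>1$ with
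\[ U_l\cap\{|f_i|\le R\ \forall i\}\subset U_{m+1}. \]
Put $Q=U_l\cap\{\max|f_i|\ge R\}$. Let $Z$ and $Z'$ be the closures of $\rho_l(U_n)$ and $\rho_l(Q)$ in $\wt U_l$. Apply \eqref{eq:finite} to the Shilov points of $U_n$ and of the domains $U_l\cap\{|f_i|\ge R\}$. This gives
\[ Z\subset\rho_l(U_{n+1}),\qquad Z'\subset\rho_l(U_l\setminus U_m). \]
A non-closed point of $Z\cap Z'$ would therefore give a boundary face that meets $U_{n+1}$ and leaves $U_m$. So $Z\cap Z'$ is finite.

Let $J,J'$ be the ideals of $Z,Z'$. The algebra $\cO(\wt U_l)/(J+J')$ is finite over $\wt k$. So for each $j$ there is a non-constant monic $P_j\in k^\circ[T]$ such that the reduction of $P_j(u_j)$ lies in $J+J'$. Lifting this relation, we get polynomials $p_j,q_j\in k[u]$ with
\[ P_j(u_j)=p_j+q_j,\qquad\|p_j\|_{U_l}\le1,\qquad\|p_j\|_{U_n}<1,\qquad\|q_j\|_Q<1. \]
By compactness we can fix $r>1$ such that $|q_j|<1$ on $Y_r\cap\{\max|f_i|\ge R\}$ for all $j$. Consider the dagger affinoids
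\[ H=Y_r\cap\{|p_j|\le1\ \forall j\},\qquad V=H\cap\{|f_i|\le R\ \forall i\}. \]
Both $U_l$ and $V$ are Weierstrass domains of $H$. At a point of $H\setminus V$ we have $|P_j(u_j)|\le1$, hence $|u_j|\le1$, for all $j$. Therefore $H=U_l\cup V$. Also $U_n\subset U_l\cap V\subset U_{m+1}$.

By Tate's acyclicity theorem, every element of $A_{m+1}$ is, on $U_l\cap V$, the sum of an element of $A_l$ and an element of $\cO(V)$. All the inequalities defining $V$ are strict on $U_n$. So $V$ contains a fixed neighborhood of $U_n$ obtained by increasing the radii in a presentation of $A_n$. Hence the image of $\cO(V)$ in $A_n$ lies in a single step. This is (P).
\end{proof}

\begin{lemma}\label{lem:norm}
If $X^\nu$ satisfies Theorem B, then so does $X$.
\end{lemma}

\begin{proof}
Suppose that $\sF=\sF^0\supset\sF^1\supset\cdots$ are coherent, that $H^1(X,\sF^i/\sF^{i+1})=0$ for all $i$, and that on each $U_n$ almost all $\sF^i$ vanish. Then $H^1(X,\sF)=0$. Indeed, given $y\in\prod_n\sF(U_n)$, we find inductively $x^i\in\prod_n\sF^i(U_n)$ with $y-\Delta(x^0+\dots+x^i)\in\prod_n\sF^{i+1}(U_n)$. The sum $\sum x^i$ is finite in each coordinate, and it is a preimage of $y$.

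We first treat sheaves $\sF$ whose support has finite dimension, by induction on that dimension. Let $Y$ be the support, with its reduced structure. Filtering by the powers of its ideal, we may assume that $\sF$ is an $\cO_Y$-module. The sheaf
\[ \sG=\mathscr{H}om_{\cO_Y}(\nu_*\cO_{X^\nu}\otimes\cO_Y,\sF) \]
is the direct image of a coherent sheaf on $X^\nu$, so $H^1(X,\sG)=0$. Evaluation at $1$ gives a map $\sG\to\sF$. At a minimal prime of $\cO(Y\cap U_n)$ this map is surjective, because there $\nu_*\cO_{X^\nu}\otimes\cO_Y$ is a non-zero algebra over a field. So the cokernel has a support of smaller dimension, and right exactness of $H^1$ concludes the induction.

In general, let $\sI_j$ be the ideals of the images of the connected components of $X^\nu$. Choose a sequence $j_1,j_2,\dots$ in which every index occurs infinitely often, and put $\sF^i=\sI_{j_1}\cdots\sI_{j_i}\sF$. On each $U_n$ almost all $\sF^i$ vanish, and the successive quotients have supports of finite dimension. So the first paragraph applies.
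\end{proof}

\subsection{Classes that no function annihilates}

In this subsection $X$ is normal of dimension $D$ and all $U_n$ are connected. The restriction maps are then injective, and for $l\ge n$ we regard $A_l$, $\wh A_l$ and $A_n$ as subrings of the domain $\wh A_n$. We consider the following strong negation of (P).
\begin{itemize}
\item[(N)] There is $n$ such that, for every $m\ge n$ and every step $G$ of $A_n$, there are $l>m$ and $h\in A_m$ with $ah\notin A_l+G$ for all non-zero $a\in A_l\cap G$.
\end{itemize}

\begin{lemma}\label{lem:diagonal}
If {\rm(N)} holds, then some class in $H^1(X,\cO_X)$ has zero annihilator in $\cO(X)$. Moreover there is an extension $0\to\cO_X\to\sE\to\cO_X\to0$ such that $\sE(X)\to\cO(X)$ is the zero map.
\end{lemma}

\begin{proof}
Put $m_1=n$. Given $m_i$ and $h_1,\dots,h_{i-1}$, choose a step $G_i$ of $A_n$ that contains these functions and the $i$-th step. Apply (N) to $m_i$ and $G_i$, and call the result $m_{i+1}=l$ and $h_i=h$. Let $\xi\in\prod A_j$ have the entry $h_i$ in position $m_i$ and zero elsewhere. Suppose that $a\xi=\Delta(g)$ with $a\in\cO(X)$. Summing the entries from $n$ to $m_{i+1}-1$ gives
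\[ a(h_1+\dots+h_i)=g_n-g_{m_{i+1}}. \]
For large $i$ the algebra $G_i$ contains $a$ and $g_n$. Then $ah_i\in A_{m_{i+1}}+G_i$, which forces $a=0$.

Define $\sE$ to be free on $U_j$ with basis $e,s_j$, glued by $s_{j+1}=s_j+\xi_je$. A global section has the form $(g_je+as_j)_j$ with $a\xi=\Delta(g)$, so $a=0$.
\end{proof}

\begin{lemma}\label{lem:notlc}
If $X$ is not locally compact, then {\rm(N)} holds.
\end{lemma}

\begin{proof}
Take $n$ for which \eqref{eq:lc} fails, and let $m$ and $G$ be given. There are $l>m$ and $x\in U_n$ such that $U_m$ is not a neighborhood of $x$ in $U_l$. The elements of $G$ extend to a fixed affinoid neighborhood of $U_n$ in $U_l$. Let $V$ be the connected component through $x$ of this neighborhood. Then $V\not\subset U_m$. So there are a rigid point $p\in V$ and $f\in A_l$ with $\|f\|_{U_m}\le1<|f(p)|$.

Let $P$ be the minimal polynomial of $f(p)$ over $k$, scaled so that $P(0)=1$. All its roots have absolute value $>1$, so $\|P(f)-1\|_{U_m}<1$. In the normal Noetherian domain $\cO(V)$, the element $P(f)$ is neither zero nor a unit. So it has order $v>0$ at some prime of height one. Choose an integer $q>v$ with $|q|=1$ in $k$. The binomial series gives $h\in A_m$ with $h^q=P(f)$.

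Suppose that $ah\in A_l+G$ with $0\ne a\in A_l$. Then $ah$ agrees on $V\cap U_n$ with some $F\in\cO(V)$. Hence $a^qP(f)=F^q$ in $\cO(V)$, and $q$ divides $v$. This is absurd.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{prop:nec}
If $X$ is locally compact and has a boundary face that is not relatively compact, then {\rm(N)} holds.
\end{prop}

\begin{proof}
Choose $n$ such that the face meets the interior of $U_n$, and let $m$ and $G$ be given. By Lemma \ref{lem:face} there are $l>m$ and a non-closed point $z\in\wt U_l$ such that $\rho_l^{-1}(z)$ meets both the interior of $U_n$ and $U_l\setminus U_m$. Divisorial points are dense in $\rho_l^{-1}(z)$, by Lemmas \ref{lem:fibre} and \ref{lem:tube}. So Corollary \ref{cor:two} gives a divisorial point $y\in U_l\setminus U_m$ above $z$ and $0<\alpha<1$ such that
\begin{equation}\label{eq:two}
|F(y)|\le\|F\|_{U_n}^\alpha\|F\|_{U_l}^{1-\alpha}\qquad\text{for all }F\in\wh A_l.
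\end{equation}
Suppose, for a contradiction, that for every $h\in A_m$ there is a relation
\begin{equation}\label{eq:relation}
ah=g+b,\qquad0\ne a\in\wh A_l\cap G,\quad g\in\wh A_l,\quad b\in G.
\end{equation}
We shall use a dimension count to construct functions $F$ that violate \eqref{eq:two}.

\emph{Step 1: the constants and the test functions.}
Since $z$ is not closed, there is $t\in A_l$ with $\|t\|_{U_l}\le1$ whose residue class at $y$ is transcendental over $\wt k$. Choose $w=(w_2,\dots,w_D)$ in $A_l$, with $|w_i(y)|=1$, so that the residue classes of $t,w_2,\dots,w_D$ at $y$ are algebraically independent. Then
\begin{equation}\label{eq:orth}
\Big|\sum c_{i,\beta}\,t^iw^\beta(y)\Big|=\max|c_{i,\beta}|
\end{equation}
for all finite sums with coefficients in $k$. As $y$ is outside the Weierstrass domain $U_m$, there is $f\in A_l$ with $\|f\|_{U_m}<1<|f(y)|$. Replacing $f$ by a power, we have $|f(y)|\ge4$ and $\|fw^\beta\|_{U_m}<1$ for all $\beta\in\{0,1\}^{D-1}$. Let $\Lambda$ be the maximum of $\|fw^\beta\|_{U_l}$ over these $\beta$. Fix an integer $M$ with $2^{M\alpha}\ge\Lambda$.

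Let $\epsilon_1,\dots,\epsilon_\mu$ generate $A_n$ as a module over $W_k^D$. For some $r>1$, the unit ball of $G$ lies in the image of a ball of $T_k^D(r)^\mu$ under $(b_i)\mapsto\sum b_i\epsilon_i$. Truncating the series $b_i$, we find a constant $\kappa$ and, for each integer $\tau\ge1$, a subspace $L_\tau\subset A_n$ such that
\begin{equation}\label{eq:width}
\dim_kL_\tau\le\kappa\tau^D,\qquad\forall b\in G\ \exists b'\in L_\tau:\ \|b-b'\|_{U_n}\le\kappa2^{-\tau}\|b\|_G.
\end{equation}
Fix an integer $N>\kappa M^D$ and put
\[ \Theta=\{ft^iw^\beta:\ 0\le i\le N,\ \beta\in\{0,1\}^{D-1}\}. \]
Every $\theta\in\Theta$ satisfies $\|\theta\|_{U_m}<1$ and $\|\theta\|_{U_l}\le\Lambda$. The point is that these bounds do not depend on $N$, because $\|t\|_{U_l}\le1$.

\emph{Step 2: the multipliers can be taken in a separable set.}
The Banach space $\wh A_n$ is of countable type, so we can identify it, up to an equivalent norm, with the space $c_0(k)$ of null sequences \cite[\S2.7]{BGR}. Present $\wh A_l$ and $G$ as quotients of Tate algebras in variables $u$ and $u'$. Let $k_0\subset k$ be the smallest closed subfield that contains $\varpi$ and the coordinates of all monomials in $u$, $u'$ and the elements of $\Theta$. It has a countable dense subset. Let $E$ be the Tate algebra over $k_0$ of radius $1$, with one variable for each $\theta\in\Theta$. Since $\|\theta\|_{U_m}<1$, substitution defines a map $E\to A_m$. We use the same letter for $h\in E$ and its image, and note that $\|h\|_{U_n}\le\|h\|_E$.

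We claim that for $h\in E$ there is a relation \eqref{eq:relation} with $a\in c_0(k_0)$. Start from any relation, and expand $a,g$ as series in $u$ and $a,b$ as series in $u'$. The equality of the two expansions of $a$, and the equality $ah=g+b$, form a system of convergent linear equations for the coefficients of these series. The system is defined over $k_0$. The closed $k_0$-subspace of $k$ spanned by the coefficients is of countable type, and it contains the coordinates of $a$. So it carries a bounded $k_0$-linear form that is non-zero on some coordinate of $a$. Applying this form to all the coefficients preserves the convergence conditions and the equations. This proves the claim.

Multiplying by a power of $\varpi$, we can therefore take $a$ in
\[ \cS=\{a\in\wh A_l\cap G\cap c_0(k_0):\ a\ne0,\ \|a\|_{U_l}\le\tfrac12,\ \|a\|_G\le1\}. \]
This set has a countable subset $\cS_0$ that is dense for $\|\cdot\|_{U_n}$.

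\emph{Step 3: one multiplier for all test functions.}
For $a_0\in\cS_0$ and an integer $C\ge1$, let $\Sigma(a_0,C)$ be the set of $h\in E$ with the following property. For every integer $\sigma\ge1$ there are $g\in\wh A_l$ and $b\in G$ such that
\begin{equation}\label{eq:approx}
\|g\|_{U_l}\le C,\qquad\|b\|_G\le C,\qquad\|a_0^\sigma h-g-b\|_{U_n}\le C\,|a_0(y)|^{M\sigma}.
\end{equation}
For each $\sigma$ this condition defines an open subgroup of $E$. So $\Sigma(a_0,C)$ is a closed subgroup.

These subgroups cover $E$. Indeed, let $ah=g+b$ with $a\in\cS$. We have $a(y)\ne0$ because $y$ is divisorial. By \eqref{eq:two} there is $a_0\in\cS_0$ with $|a_0(y)|=|a(y)|$ and $\|a_0-a\|_{U_n}\le|a(y)|^M$. Write $a_0^\sigma-(a_0-a)^\sigma=qa$, where $q$ is a polynomial in $a,a_0$ with integer coefficients. Then $q$ has norm at most $1$ both on $U_l$ and in $G$, and
\[ a_0^\sigma h-qg-qb=(a_0-a)^\sigma h. \]
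This gives \eqref{eq:approx}, with $C$ independent of $\sigma$.

By Baire's theorem some $\Sigma(a_0,C)$ is open. After increasing $C$, it contains the unit ball of $E$. We fix such $a_0$ and $C$.

\emph{Step 4: the dimension count.}
For large $\sigma$ define the integer $j$ by $2^{-j}\le|a_0(y)|^\sigma<2^{1-j}$. It tends to infinity with $\sigma$. Consider the $Nj^D$ functions
\[ h_\gamma=f^jt^iw^\beta,\qquad\gamma=(i,\beta),\quad0\le i<Nj,\quad\beta\in\{0,\dots,j-1\}^{D-1}. \]
Each is a product of $j$ elements of $\Theta$. So it comes from the unit ball of $E$, and $\|h_\gamma\|_{U_l}\le\Lambda^j$. Choose $g_\gamma,b_\gamma$ as in \eqref{eq:approx}, and $b'_\gamma\in L_{Mj}$ as in \eqref{eq:width}. Since $\dim L_{Mj}\le\kappa M^Dj^D<Nj^D$, there are $c_\gamma\in k$ with $\max|c_\gamma|=1$ and $\sum c_\gamma b'_\gamma=0$. Put
\[ F=\sum_\gamma c_\gamma(a_0^\sigma h_\gamma-g_\gamma)\in\wh A_l. \]
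By \eqref{eq:width} and \eqref{eq:approx}, we have $\|F\|_{U_n}\le C'2^{-Mj}$ with $C'$ independent of $\sigma$. By \eqref{eq:orth}, the absolute value of $a_0^\sigma\sum c_\gamma h_\gamma$ at $y$ is at least $2^{-j}4^j=2^j$. So as soon as $2^j>C$,
\[ |F(y)|\ge2^j,\qquad\|F\|_{U_l}\le\Lambda^j. \]
Now \eqref{eq:two} gives $2^j\le(C')^\alpha\,2^{-M\alpha j}\Lambda^j\le(C')^\alpha$. This is false for large $\sigma$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For every dagger quasi-Stein space $X$ over $k$ the following are equivalent.
\begin{enumerate}
\item $X$ satisfies Theorem A.
\item $X$ satisfies Theorem B.
\item For every coherent sheaf $\sF$ the sequence
\[ 0\to\sF(X)\to\prod_n\sF(U_n)\xrightarrow{\ \Delta\ }\prod_n\sF(U_n)\to0 \]
is strictly exact in $\bLoc_k$ and in $\bBorn_k$, where $\sF(X)$ has the projective limit structure.
\item $H^1(X,\cO_X)=0$.
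\item The normalization $X^\nu$ is locally compact, and all its boundary faces are relatively compact.
\end{enumerate}
If $X$ is connected and normal and these conditions fail, then $H^1(X,\cO_X)$ contains a free $\cO(X)$-module of rank one, and Theorem A fails for a vector bundle of rank two.
\end{thm}

\begin{proof}
Conditions (2), (3) and (4) are equivalent by Corollary \ref{cor:P}. Condition (5) implies (2) by Proposition \ref{prop:suff} and Lemma \ref{lem:norm}. If (2) holds and $\sI$ is the ideal of a rigid point, then $\sF(X)$ surjects onto $(\sF/\sI\sF)(X)$. By Nakayama's lemma $\sF(X)$ generates each $\sF(U_n)$, which is (1).

Suppose that (5) fails. Then it fails for a connected component $Y$ of $X^\nu$. By Lemma \ref{lem:notlc} or Proposition \ref{prop:nec}, $Y$ satisfies (N). Lemma \ref{lem:diagonal} gives a class with zero annihilator, and a bundle $\sE$ of rank two on $Y$ whose global sections all lie in a subbundle $\cO_Y$. This proves the last assertion. The sheaf $\nu_*\sE$ is coherent on $X$, and its global sections lie in the proper subsheaf $\nu_*\cO_Y$. So (1) fails.
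\end{proof}

\begin{cor}\label{cor:curves}
Every dagger quasi-Stein space of dimension at most one satisfies Theorems A and B.
\end{cor}

\begin{proof}
We check (5), and may assume that $X$ is normal. Fix $n$. A point of $\Int(U_n)$ is interior to $U_n$ in every $U_l$. The other points $x$ of $U_n$ are Shilov points, so they are finite in number, and for them $\wt{\cH(x)}$ is a function field in one variable. The integral closure of the image of $\cO(\wt U_l)$ in this field is the ring of functions that are regular outside a finite set of places. This finite set decreases with $l$, so it is constant from some $m$ on. Then $x\in\Int(U_m/U_l)$ for all $l\ge m$, which proves \eqref{eq:lc}. A boundary point reduces to a generic point of $\wt U_l$ for all large $l$. So by Lemma \ref{lem:face} the boundary faces are single points.
\end{proof}

We can now say exactly when Theorem 4.21 and Corollary 4.22 of \cite{Bam} are true in our setting. Below, $S$ may for instance be a product of open polydisks and affine lines.

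\begin{cor}\label{cor:embedded}
Let $S$ be a non-empty Stein space, let $X$ be a closed dagger subspace of $S\times\B^d$, and let $t:X^\nu\to\B^d$ be the projection. Then $X$ satisfies Theorems A and B if and only if, for every non-closed point $z\in\A^d_{\wt k}$, the connected components of $t^{-1}(\rho_{\B^d}^{-1}(z))$ are relatively compact. In particular:
\begin{enumerate}
\item if $d=1$, the theorems hold if and only if every connected component of $X^\nu$ with non-empty boundary is a curve;
\item they hold for $S\times\B^d$ if and only if $d=0$ or $\dim S=0$.
\end{enumerate}
\end{cor}

\begin{proof}
The space $X^\nu$ is locally compact and the morphism $t$ has no boundary. So $\delta(x)=\delta(t(x))$ for all $x$. The sets $\rho_{\B^d}^{-1}(z)$ are the faces of $\B^d$, and they are open in their strata. Hence the faces of $X^\nu$ are the connected components of their preimages, and the first claim is Theorem \ref{thm:main}.

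Let $d\ge1$ and let $z$ be the generic point. The corresponding set is $t^{-1}(\eta)$, which has no boundary over $\cH(\eta)$. A relatively compact component of it is an affinoid without boundary, hence a point. So the condition at $z$ says that $t^{-1}(\eta)$ is empty or of dimension zero. For $d=1$ there is no other non-closed point and $t^{-1}(\eta)=\partial X^\nu$, so (1) follows from Lemma \ref{lem:fibre}. For $X=S\times\B^d$ the fibre has dimension $\dim S$, which gives the necessity in (2). Conversely, if $d=0$ then $X$ has no boundary, and if $\dim S=0$ then $X$ is a disjoint union of affinoids.
\end{proof}

\section{Conclusions}

Condition (5) of Theorem \ref{thm:main} involves only the rigid space associated with $X$. So the validity of Theorems A and B does not depend on the dagger structure that one puts on a quasi-Stein exhaustion. The following example shows that the condition can hold in dimension two with a non-compact boundary, and that local compactness is not automatic.

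\begin{exa}
On $\G_m^2$ write $|z|=|\varpi|^{-p}$ and $|w|=|\varpi|^{-q}$. Let $X$ be defined by $|\chi_i|\le1$ for all $i\in\Z$, where $\chi_i=\varpi^{i(i+1)}z^{2i+1}w^{-1}$. This means that $(p,q)$ lies in the convex hull of the points $(i,i^2)$. The space $X$ is a smooth locally compact quasi-Stein surface, exhausted by the conditions $|p|,|q|\le n$. At a boundary point $x$, the residue class of some $\chi_i$ is transcendental. Since $\|\chi_i\|_X\le1$, Lemma \ref{lem:face} shows that $|\chi_i|=1$ on the whole face through $x$. So this face lies above one edge of the polygon, and it is relatively compact. Hence $X$ satisfies Theorems A and B.

On the other hand, let $U_n\subset\G_m^2$ lie above the triangle with vertices $(0,0)$ and $(\pm n^2,n)$, for $n\ge1$. The $U_n$ glue to a quasi-Stein space for which \eqref{eq:lc} fails at the Gauss point. Both theorems fail on it.
\end{exa}

Conjecture 5.1 of \cite{Bam} predicts that every rigid or dagger quasi-Stein space of finite dimension has a proper injective map to some $\A^s\times\B^d$. It was proposed as a way of reducing Theorem B to products. It is false in both versions, already for smooth surfaces.

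\begin{exa}
Let $S=\A^1\setminus\{\varpi^{-i}:i\ge1\}$ and put
\[ \psi(w)=\prod_{i\ge1}|1-\varpi^iw|^{2^{-i}},\qquad X=\{(z,w)\in\A^1\times S:\ |z|\,\psi(w)\le1\}. \]
Let $S_n\subset S$ be defined by $|w|\le|\varpi|^{-n}$ and $|1-\varpi^iw|\ge|\varpi|^n$ for $i\le n$. Over $S_n$, the space $X$ is the affinoid
\[ \Big|z^{2^n}\prod_{i\le n}(1-\varpi^iw)^{2^{n-i}}\Big|\le1. \]
So $X$ is a smooth quasi-Stein surface, with either its rigid or its dagger structure.

A function on $X$ bounded by $1$ has the form $\sum_ja_j(w)z^j$, with $a_j\in\cO(S)$ and $|a_j|\le\psi^j$. Since $\psi\le\max(1,|w|)$, each $a_j$ extends to an entire function of polynomial growth, that is, to a polynomial, and $a_0$ is constant. Since $\psi$ tends to zero at each $\varpi^{-i}$, the polynomial $a_j$ has infinitely many zeros for $j\ge1$. So all bounded functions on $X$ are constant. A proper map $X\to\A^s\times\B^d$ would therefore restrict to a proper map from the closed unit disk $\{w=0\}$ to $\A^s$. There is no such map, because the disk has a boundary and $\A^s$ has none.
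\end{exa}

The framework of \cite{Bam} also allows Archimedean base fields, and closed disks whose radius is not in $\sqrt{|k^\times|}$. These lie outside the theory of \cite{GK}. Our proof uses the reductions of strictly affinoid spaces, and we make no claim about those cases.

\end{document}
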